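\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}

\begin{document}
\title{On the minimum size of maximal orthogonal partial Latin hypercubes and covering codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A maximal set of mutually orthogonal partial Latin hypercubes of order $n$ and dimension $t$ forms an $n$-ary code of some length $r$ with covering radius at most $r-t$. For $t=2$ and for $t=r-1$, Rodemich proved in 1970 that a code with this covering radius has at least $n^t/\binom{r-1}{t-1}$ words. It is shown here that the same bound holds for every fixed $t\ge3$, all sufficiently large $r$ and all $n$. In contrast to the case of squares, it holds with an additional factor $1+c$, where $c>0$ depends only on $t$. The same theorem shows that, for large $r$, the Tur\'an density of the complete $t$-uniform hypergraph on $r$ vertices is at most $1-(1+c)/\binom{r-1}{t-1}$. This improves the leading constant in de Caen's bound of 1983 for each $t\ge3$, including triple systems.
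\end{abstract}

\section{Introduction}\label{sec:intro}
How few cells can be filled in a maximal set of $k$ mutually orthogonal partial Latin squares of order $n$? Horak and Rosa \cite{HR} answered this for $k=1$. Donovan, Grannell and Yaz{\i}c{\i} \cite{DGY1,DGY2} answered it for $k=2,3$ and large $n$, and conjectured a value close to $n^2/(k+1)$ in general. They also linked the question to covering codes and to Tur\'an's problem for graphs. This paper treats the question in higher dimensions, where the link is to Tur\'an's problem for hypergraphs.

We begin with the definitions. Take $r$ disjoint \emph{groups} $X_1,\ldots,X_r$, each of $n$ \emph{points}. A set of points is \emph{transverse} if it meets each group at most once, and a transverse $r$-set is a \emph{transversal}. A \emph{partial transversal design of strength $t$}, or PTD$_t(r,n)$, is a collection of transversals, called \emph{blocks}, no two of which share $t$ points. It is \emph{maximal}, and is then called an MPTD$_t(r,n)$, if no block can be added. If the first $t$ groups index the cells of an array, the blocks become the filled cells of $r-t$ superimposed partial Latin hypercubes of dimension $t$. These are mutually orthogonal in the strong sense that any $t$ coordinates determine at most one filled cell. An MPTD$_2(k+2,n)$ is the $k$-MOPLS($n$) of \cite{DGY2}.

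Small examples come from a standard partitioning construction (see \cite{KO}, and \cite{DGY2} for $t=2$).

\medskip
\noindent\textbf{Construction 1.}~ Put $g=\lfloor (r-1)/(t-1)\rfloor$ and let $n=gs$, where $s\ge r$ is a prime power. Divide every group into classes $1,\ldots,g$ of size $s$. For each $i$, place on the points of class $i$ a Reed--Solomon code of length $r$ and dimension $t$. Its $s^t$ blocks contain every transverse $t$-set of that class exactly once. Any transversal has $t$ points of the same class, so the result is an MPTD$_t(r,n)$ with $n^t/g^{t-1}$ blocks.
\medskip

Maximality says that every transversal shares at least $t$ points with some block. In other words, the blocks form a code with covering radius at most $r-t$. Let $K_n(r,R)$ be the least size of an $n$-ary code of length $r$ and covering radius at most $R$. Direct counting gives $K_n(r,r-t)\ge n^t/\binom rt$. Rodemich \cite{Rod} proved that
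\[K_n(r,1)\ge \frac{n^{r-1}}{r-1}\qquad\mbox{and}\qquad K_n(r,r-2)\ge\frac{n^2}{r-1}.\]
The second inequality already supplies the main term $n^2/(k+1)$ of the conjecture for squares. Both are cases of
\begin{equation}\label{eq:rod}
K_n(r,r-t)\ge n^t\Big/\binom{r-1}{t-1},
\end{equation}
which we call \emph{Rodemich's bound}. Haas, Halupczok and Schlage-Puchta \cite{HHS} found a method for $t=2$ that extends to $t\ge3$ and yields many numerical bounds. Other numerical bounds have come from semidefinite programming \cite{GP,Mar}. We know of no earlier proof of (\ref{eq:rod}) for a fixed $t\ge3$ and all large $r$.

The same binomial coefficient occurs in Tur\'an's problem. Let $\pi(K_r^t)$ be the limiting maximum edge density of a $t$-uniform hypergraph with no complete subhypergraph on $r$ vertices. The bounds of de Caen \cite{dC} and Sidorenko (see \cite{Sid}) are, respectively,
\begin{equation}\label{eq:dc}
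\binom{r-1}{t-1}^{-1}\le 1-\pi(K_r^t)\le\left(\frac{t-1}{r-1}\right)^{t-1}.
\end{equation}
For $t=3$ the two sides are asymptotically $2/r^2$ and $4/r^2$, and Tur\'an conjectured that the right-hand side is the true value. To our knowledge, the leading constant on the left has not been improved for any fixed $t\ge3$ as $r\to\infty$; see the survey \cite{Kee} and the recent paper \cite{CHL}.

We prove that for each $t\ge3$ there is a $c>0$ such that, for all large $r$ and every $n$,
\[K_n(r,r-t)\ge\frac{(1+c)\,n^t}{\binom{r-1}{t-1}}\qquad\mbox{and}\qquad 1-\pi(K_r^t)\ge\frac{1+c}{\binom{r-1}{t-1}}.\]
Both statements follow from Theorem \ref{th:main}.

The proof builds an uncovered transversal by a random greedy process. A fixed point argument chooses the rates so that all groups are filled with the same probability (Section \ref{sec:process}). An entropy comparison shows that the process does asymptotically at least as well as (\ref{eq:rod}) requires (Section \ref{sec:entropy}). For $t\ge3$ it gains a definite amount at the start (Section \ref{sec:overlap}), and the gain persists (Section \ref{sec:bound}).

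The process is a form of R\"odl's nibble, which was applied to independent transversals of graphs in \cite{LS,GS}. Exposing variables in a random order to estimate entropy is a device of Radhakrishnan \cite{Rad}, and here it replaces the double counting in \cite{dC}. A different entropy approach to Tur\'an problems is due to Chao and Yu \cite{CY}. Quantities like the densities $d(V)$ below also guide the greedy choices in \cite{HHS,CHL}.

\section{Consistent systems}\label{sec:systems}
A \emph{$t$-system} on $X_1,\ldots,X_r$ gives a non-negative integer weight $w(E)$ to each transverse $t$-set $E$. It is \emph{consistent} if, for each transverse $(t-1)$-set $U$, the sum $\sum_{y\in X_j}w(U\cup\{y\})$ is the same for all groups $X_j$ that miss $U$. For $t=2$ and weights 0 or 1, these are the vertex-balanced graphs of \cite{DGY2}.

Given a transverse set $V$ with $|V|\le t$, choose $t-|V|$ groups that miss $V$, and let $d(V)$ be the average weight of the transverse $t$-sets that extend $V$ into these groups. By consistency the chosen groups may be exchanged one at a time, so $d(V)$ does not depend on the choice. The \emph{density} of the system is $\alpha=d(\emptyset)$.

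\begin{theorem}\label{th:main}
For each $t\ge3$ there exist $\gamma>0$ and $r_0$ with the following property. Suppose that $r\ge r_0$, and that a consistent $t$-system on $r$ groups of any size $n$ has density
\[\alpha\le (t-1)!\left(\frac{1+\gamma}{r}\right)^{t-1}.\]
Then there is a transversal all of whose $t$-subsets have weight zero.
\end{theorem}

The proof is completed in Section \ref{sec:bound}, where $\gamma$ is chosen. Until then, fix $t\ge3$ and any $\gamma\in(0,1]$, and consider a consistent system with
\[\alpha\le m!/\kappa^m,\qquad\mbox{where}\quad m=t-1,\quad \kappa=r/(1+\gamma).\]
Logarithms are natural, $[N]=\{1,\ldots,N\}$ and $x_+=\max(x,0)$. Terms $o(\cdot)$ refer to $r\to\infty$, and are uniform over $n$, the system and the groups.

Put $\lambda=(\log r)/r$ and define the \emph{load} of $V$ to be $\ell(V)=d(V)\lambda^{|V|-t}$. A list of more than $t$ points, or a list with two entries in the same group, is given load zero. Then, for every $V$ and $j$,
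\begin{equation}\label{eq:load}
\frac1n\sum_{y\in X_j}\ell(V\cup\{y\})\le\lambda\,\ell(V).
\end{equation}
A non-empty set is \emph{heavy} if its load is at least 1, and an \emph{edge} is a minimal heavy set. Edges may have fewer than $t$ points. A set is \emph{independent} if it contains no edge. Every $t$-set of positive weight is heavy, so it is enough to find an independent transversal.

A point $y$ is \emph{blocked} by a set $A$ if there is an edge $E$ with $y\in E\subseteq A\cup\{y\}$. Otherwise $y$ is \emph{free} for $A$. Let $\varphi_j(A)$ be the proportion of the points of $X_j$ that are free for $A$. This does not depend on $A\cap X_j$, and it cannot increase when $A$ grows.

A \emph{sampling sequence} $z_1,\ldots,z_N$ is produced as follows. Before step $s$, a rule either declares the step idle or names a group, from which $z_s$ is then drawn uniformly. The rule may use the earlier points, together with auxiliary random variables chosen at the outset. Write $z_I$ for the list $(z_s:s\in I)$, and give load zero to any list that involves an idle step.

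\begin{lemma}\label{lem:sample}
Fix $C\ge1$, and let $S$ be the set of points of a sampling sequence of length $N\le Cr$. Then, for all $I\subseteq[N]$ and $j\in[r]$:
\begin{itemize}
\item[(i)] $\E\,\ell(z_I)\le\alpha\lambda^{|I|-t}$;
\item[(ii)] $\E\,\varphi_j(S)\ge1-(N/\kappa)^m-o(1)$;
\item[(iii)] $\E\,\varphi_j(S)\ge2\delta$ for large $r$, where $\delta>0$ depends only on $t$ and $C$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), apply (\ref{eq:load}) at each step in $I$. For (ii), append a uniform point $y\in X_j$ to the sequence. By (i), the expected number of sets $I\subseteq[N]$ for which $z_I\cup\{y\}$ is heavy is at most
\begin{equation}\label{eq:first}
\sum_{i=0}^m\binom Ni\alpha\lambda^{i-m}\le (N/\kappa)^m+o(1).
\end{equation}

For (iii), note that at least half of the points $y\in X_j$ have $d(\{y\})\le2\alpha$. Fix such a point. Its load is $O((\log r)^{-m})$, so $\{y\}$ is not heavy. Put
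\[W_s=\lambda\sum_{I\subseteq[s],\ |I|\le m-1}\ell(\{y\}\cup z_I).\]
Call a value of $z_{s+1}$ \emph{dangerous} if it makes $\{y\}\cup z_I\cup\{z_{s+1}\}$ heavy for some $I\subseteq[s]$. By (\ref{eq:load}), the proportion of dangerous values in any group is at most $W_s$.

Modify the sequence as follows. While $W_s\le1/2$, draw each point uniformly from the values in the named group that are not dangerous. Once $W_s>1/2$, make all steps idle. No value is drawn with probability greater than $2/n$, so for the modified sequence
\[\E\,W_N\le\lambda\,\ell(\{y\})\sum_{i=0}^{m-1}(2N\lambda)^i\le C'/r,\]
where $C'$ depends only on $t$ and $C$. Hence $W_N\le2C'/r$ with probability at least $1/2$. In any such outcome all $W_s$ are at most $2C'/r$ and $y$ is free. The probability of this outcome for the original sequence is at least $(1-2C'/r)^N\ge e^{-3CC'}$ times its probability for the modified one. So we may take $\delta=e^{-3CC'}/8$.
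\end{proof}

\section{The greedy process}\label{sec:process}
Fix a positive integer $T$, and take $\delta$ from Lemma \ref{lem:sample} with $C=2T$. Let $L$ be a large multiple of $T$ and put $h=T/L$. From now on $r$ is large in terms of $L$, and constants in $O(\cdot)$ depend only on $t$ and $T$. An event is \emph{very likely} if, for each fixed $K$, it fails with probability at most $r^{-K}$ when $r$ is large.

The process has $L$ rounds and parameters $p_{j,i}\in[0,1]$. Each \emph{slot} $(j,i)\in[r]\times[L]$ receives a uniform \emph{candidate} $z_{j,i}\in X_j$ and a uniform number $\xi_{j,i}\in[0,1]$, all independently. Start with $A_0=\emptyset$. In round $i$, slot $(j,i)$ is \emph{tried} if $A_{i-1}$ misses $X_j$ and $\xi_{j,i}\le p_{j,i}$. The candidate of a tried slot is \emph{accepted} if it is free for $A_{i-1}$, and its group is then \emph{filled}. Adding the accepted points to $A_{i-1}$ gives $A_i$.

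The tried candidates, listed by round and then by group, form a sampling sequence. We truncate it, or pad it with idle steps, when a fixed length is needed. Put
\[f_{j,i}=\E\,\varphi_j(A_{i-1})\qquad(1\le i\le L+1).\]

\begin{lemma}\label{lem:conc}
Uniformly over the parameters, it is very likely that every $\varphi_j(A_i)$ is within $o(1)$ of its mean, and that the number of tries in every round is within $o(r)$ of its mean.
\end{lemma}
\begin{proof}
Fix $j$ and $i$, and draw $r$ further independent uniform \emph{probes} from $X_j$. Index the candidates and probes by $[N]$, where $N=(L+1)r$. Let $\deg(s)$ be the number of index sets $I\ni s$ for which $z_I$ is an edge.

Condition on the points indexed by a set $J\ni s$. If $z_I$ is an edge and $s\in I\not\subseteq J$, then $z_{I\cap J}$ has load less than 1. By (\ref{eq:load}), the conditional probability that $z_I$ is an edge is therefore at most $\lambda^{|I\setminus J|}$. So the conditional mean of $\deg(s)$ is at most $2^{|J|}t(N\lambda)^t$. Expanding $\deg(s)^a$ and exposing the $a$ index sets in turn gives
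\[\E\deg(s)^a\le\big(2^{at}t(N\lambda)^t\big)^a\]
for each fixed positive integer $a$. This is bounded by a power of $\log r$. It is thus very likely that all degrees are at most $r^{1/(20L)}$. Call such outcomes \emph{typical}.

Regard each group and each probe as a node, so that an outcome consists of $2r$ independent variables, one for each node. Join two nodes if they own indices in a common edge. Suppose that two typical outcomes differ on a set $\Delta$ of nodes, and take the union of their two graphs. By induction on $l\ge1$, a group at distance at least $l$ from $\Delta$ behaves identically in the first $l$ rounds of both outcomes. So a probe at distance more than $L$ from $\Delta$ is free for $A_i$ in both or in neither. At most $|\Delta|r^{0.1}$ nodes lie within distance $L$ of $\Delta$.

Let $g$ be either the proportion of probes that are free for $A_i$, or the proportion of groups tried in round $i$. On typical outcomes $g$ is $r^{-0.9}$-Lipschitz for the Hamming distance. Its restriction to these outcomes extends to a $[0,1]$-valued function $\tilde g$ on all outcomes with the same Lipschitz constant. The bounded differences inequality \cite{McD} gives
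\[\Pr\big(|\tilde g-\E\tilde g|>r^{-1/4}\big)\le2\exp(-r^{0.3}).\]
It is very likely that $g=\tilde g$, and hence that $g=\E g+o(1)$. Finally, the proportion of free probes has the same mean as $\varphi_j(A_i)$, and by Hoeffding's inequality it is very likely to be within $r^{-1/4}$ of $\varphi_j(A_i)$.
\end{proof}

Some groups may become blocked much faster than others. The next lemma compensates by giving each group its own rate $\mu_j$, which is the same in every round.

\begin{lemma}\label{lem:fixed}
There are parameters $p_{j,i}$ and positive numbers $\rho,\mu_1,\ldots,\mu_r$ for which the following hold, where $a_{j,i}=\mu_j\sum_{l=1}^if_{j,l}$.
\begin{itemize}
\item[(i)] $p_{j,i}=\mu_j/(1-a_{j,i-1})\le1/2$, and $a_{j,L}=\rho$ for every $j$.
\item[(ii)] $\rho\le1-2/(\delta L)$ and $\sum_j\mu_j\le h\kappa$, with equality in at least one of these.
\item[(iii)] $A_i$ meets $X_j$ with probability $a_{j,i}+o(1)$, and it is very likely that each round has at most $(h+o(1))\kappa$ tries.
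\item[(iv)] $f_{j,i+1}\ge\max\{\delta,\,1-(ih)^m-o(1)\}$ for $0\le i\le L$, and $\mu_j\le2h$.
\item[(v)] The union $B$ of the edges contained in $A_L$ satisfies $\E|B|=O(r/L)$.
\end{itemize}
\end{lemma}
\begin{proof}
For an array $g\in[\delta,1]^{r\times L}$, put
\[G_j=\sum_{i=1}^Lg_{j,i},\qquad \rho=\min\Big\{1-\frac2{\delta L},\ \frac{h\kappa}{\sum_j1/G_j}\Big\},\qquad\mu_j=\frac\rho{G_j},\]
and let $p_{j,i}=\mu_j/(1-\mu_j\sum_{l<i}g_{j,l})$. The numerator is at most $1/(\delta L)$ and the denominator is at least $2/(\delta L)$, so $p_{j,i}\le1/2$. Each $f_{j,i}$ is a polynomial in the parameters. By Brouwer's fixed point theorem, we can choose $g$ so that $g_{j,i}=\max(\delta,f_{j,i})$ for all slots.

Suppose inductively that $f_{j,l}\ge\delta$, and hence $g_{j,l}=f_{j,l}$, for all $j$ and all $l\le i$. By Lemma \ref{lem:conc}, for $l\le i$ the probability that $A_l$ misses $X_j$ is
\[\prod_{l'\le l}(1-p_{j,l'}f_{j,l'})+o(1)=1-a_{j,l}+o(1).\]
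So each of the first $i$ rounds has $\sum_j\mu_j+o(r)$ tries on average, and very likely at most $(h+o(1))\kappa$. Lemma \ref{lem:sample} now gives $f_{j,i+1}\ge2\delta-o(1)\ge\delta$ and $f_{j,i+1}\ge1-(ih)^m-o(1)$. This completes the induction. Summing over the first $1/h$ rounds gives $hG_j\ge1-1/t-o(1)\ge1/2$, so $\mu_j\le2h$. This proves (i)--(iv).

An edge contained in $A_L$ has two points that were accepted in the same round, since otherwise its last point would have been rejected. It is very likely that there are at most $N=2Tr$ tries in all and at most $2hr$ in each round. By Lemma \ref{lem:sample}(i), the expected number of heavy lists $z_I$ with two indices at distance at most $2hr$ is at most
\[\sum_{i=2}^t2hr\,N^{i-1}\alpha\lambda^{i-t}=O(r/L).\]
This proves (v).
\end{proof}

We use these parameters from now on. The first possibility in (ii) can be dealt with directly.

\begin{lemma}\label{lem:finish}
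If $L$ is large enough in terms of $t$ and $T$, and $\rho=1-2/(\delta L)$, then there is an independent transversal.
\end{lemma}
\begin{proof}
The set $A'=A_L\setminus B$ is independent, and on average it misses $O(r/L)$ groups. With probability at least $3/4$, it misses at most $r/\sqrt L$ groups, there were at most $N=2Tr$ tries, and $\varphi_j(A')\ge3\delta/4$ for all $j$.

In that event, extend the sampling sequence from length $N$ by $N'=\lceil8r/(\delta\sqrt L)\rceil$ steps. Starting from $A'$, at each step draw a point from a group missed by the current set, and add it to that set if it is free. If no group is missed, or the event above fails, the step is idle. By (\ref{eq:load}), the proportion of any group that has become blocked during the extension by step $s$ is at most
\[W_s=\lambda\sum_{I\subseteq[s],\ I\not\subseteq[N],\ |I|\le m}\ell(z_I).\]
Lemma \ref{lem:sample}(i) gives
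\[\E\,W_{N+N'}\le\sum_{i=1}^mN'(N+N')^{i-1}\alpha\lambda^{i-m}=O(1/\sqrt L).\]
So for large $L$ we have $W_{N+N'}\le\delta/4$ with probability at least $3/4$.

As long as $W_s\le\delta/4$ and some group is missed, the next step adds a point with conditional probability at least $\delta/2$. A binomial variable with parameters $N'$ and $\delta/2$ exceeds $r/\sqrt L$ with probability $1-o(1)$. Hence all groups are filled with probability at least $1/2-o(1)$.
\end{proof}

\section{Entropy}\label{sec:entropy}
In this section and the next we assume the other possibility, $\sum_j\mu_j=h\kappa$. Put $\omega_j=\mu_j/(h\kappa)$. Independently of the process, choose a \emph{test point} $y$ by selecting $X_j$ with probability $\omega_j$ and then a uniform point of $X_j$. Say that $y$ is \emph{doubly blocked} by $A$ if $A\cup\{y\}$ contains two distinct edges whose intersection is $\{y\}$. Let $u_i$ and $v_i$ be the probabilities that the test point is, respectively, blocked and doubly blocked by $A_i$. Thus $1-u_i=\sum_j\omega_jf_{j,i+1}$. Define
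\[k_i=h\sum_{l=0}^{i-1}(1-u_l),\qquad F_i=h\sum_{l=0}^{i-1}(1-u_l)\log\frac1{1-u_l},\]
\[\Phi(u)=\int_0^1\log\frac1{1-u\theta^m}\,d\theta\qquad(0\le u<1).\]
Note that $\kappa k_i=\sum_ja_{j,i}$, and so
\begin{equation}\label{eq:size}
k_L=\rho r/\kappa\le1+\gamma.
\end{equation}

The idea of the next lemma is that if $A_i$ blocks many points, then so do its random subsets. This restricts the number of possibilities for $A_i$, whereas the process has produced many.

\begin{lemma}\label{lem:entropy}
For $1\le i\le L$,
\[F_i\ge k_i\Big(\Phi(u_i)+\frac{v_i}{3t}\Big)-O\Big(\frac{\log L}L\Big).\]
\end{lemma}
\begin{proof}
Write $\KL(P\|Q)=\sum_xP(x)\log(P(x)/Q(x))$ for relative entropy. We use its chain rule, and the fact that it cannot increase when information is discarded. We also use the following consequence of Jensen's inequality, valid for any positive function $\chi$:
\begin{equation}\label{eq:var}
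\KL(P\|Q)\ge\E_P\log\chi-\log\E_Q\chi\ge\E_P\log\chi-(\E_Q\chi-1).
\end{equation}

Put $a_j=a_{j,i}$ and $b_{j,l}=\mu_jf_{j,l}$. Let $S_j$ be the point of $A_i$ in $X_j$, or $\emptyset$ if there is none. Let $\nu_j$ be the distribution that gives probability $a_j/n$ to each point of $X_j$ and $1-a_j$ to $\emptyset$. We estimate in two ways the relative entropy $\mathcal D$ of $(S_1,\ldots,S_r)$ with respect to $\nu_1\times\cdots\times\nu_r$.

\smallskip
\noindent\textbf{The order of the process.}~ Record also the round in which each point was accepted. Compare this record with one in which the groups are independent, and $X_j$ receives a uniform point in round $l$ with probability $b_{j,l}$. Abbreviate $p=p_{j,l}$, $f=f_{j,l}$ and $\varphi=\varphi_j(A_{l-1})$. If $X_j$ is unfilled before round $l$, then the process accepts each free point with probability $p/n$. By Lemma \ref{lem:fixed}(i), the comparison record accepts each point with probability $pf/n$. The contribution of this slot to the chain rule is then
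\[p\varphi\log\frac1f+(1-p\varphi)\log\frac{1-p\varphi}{1-pf}.\]
This is bounded, and by Lemma \ref{lem:conc} it is very likely to be $pf\log(1/f)+o(1)$. The group is unfilled with probability $1-a_{j,l-1}+o(1)$. Summing, and then discarding the rounds from the record, gives
\begin{equation}\label{eq:upper}
\mathcal D\le\sum_j\sum_{l=1}^ib_{j,l}\log\frac{\mu_j}{b_{j,l}}+o(r).
\end{equation}

\noindent\textbf{A random order.}~ Give the groups independent uniform labels $\theta_j\in[0,1]$. Let $A(\theta)$ consist of the points of $A_i$ in groups with labels less than $\theta$, and put $\psi_j(\theta)=\E\,\varphi_j(A(\theta))$. Then $\psi_j(\theta)\ge f_{j,i+1}\ge\delta$. For fixed labels, expand $\mathcal D$ by the chain rule in increasing order of label. In the term for $S_j$, apply (\ref{eq:var}) with $Q=\nu_j$, $\chi(\emptyset)=1$ and
\[\chi(z)=\frac{\mathbf 1[z\mbox{ is free for }A(\theta_j)]+1/L}{\psi_j(\theta_j)+1/L}\qquad(z\in X_j).\]
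Now average over the process and the labels. For fixed $\theta$, the variable $\varphi_j(A(\theta))$ does not depend on $\theta_j$, so $\E_{\nu_j}\chi-1$ has mean zero. Also, $S_j$ can be blocked by $A(\theta_j)$ only if it lies in $B$. Therefore
\[\mathcal D\ge\sum_j\Pr(S_j\ne\emptyset)\int_0^1\log\frac1{\psi_j(\theta)+1/L}\,d\theta-\E|B|\log L,\]
and Lemma \ref{lem:fixed} gives
\begin{equation}\label{eq:lower}
\mathcal D\ge\sum_ja_j\int_0^1\log\frac1{\psi_j(\theta)}\,d\theta-O\Big(\frac{r\log L}L\Big).
\end{equation}

\noindent\textbf{Comparison.}~ Add $\sum_ja_j\log(a_j/\mu_j)$ to the sums in both (\ref{eq:upper}) and (\ref{eq:lower}). Put $\psi=\sum_j\omega_j\psi_j$, and recall that $\sum_jb_{j,l}=h\kappa(1-u_{l-1})$ and $\sum_ja_j=\kappa k_i$. The log-sum inequality gives
\begin{align*}
\sum_{l=1}^i\sum_jb_{j,l}\log\frac{a_j}{b_{j,l}}&\le\kappa k_i\log\frac{k_i}h+\kappa F_i,\\
\sum_ja_j\log\frac{a_j}{\mu_j\psi_j(\theta)}&\ge\kappa k_i\log\frac{k_i}h+\kappa k_i\log\frac1{\psi(\theta)}.
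\end{align*}
Hence $F_i\ge k_i\int_0^1\log(1/\psi(\theta))\,d\theta-O((\log L)/L)$.

A point blocked by $A_i$ is blocked by $A(\theta)$ with probability at least $\theta^m$. For a doubly blocked point the probability is at least $2\theta^m-\theta^{2m}$. So
\[\psi(\theta)\le1-u_i\theta^m-v_i(\theta^m-\theta^{2m}),\]
which implies
\[\log\frac1{\psi(\theta)}\ge\log\frac1{1-u_i\theta^m}+v_i(\theta^m-\theta^{2m}).\]
The result follows because $\int_0^1(\theta^m-\theta^{2m})\,d\theta\ge1/(3t)$.
\end{proof}

\section{Overlaps}\label{sec:overlap}
This section contains the step that fails for squares. Define the following constants, which depend only on $t$:
\[D=16t^2\,256^m,\quad\eta=\frac1{t\,128^tD^2},\quad\tau=8\eta,\quad q=\Big(\frac\eta2\Big)^m,\quad\beta=\frac{q^2}{4D^2}.\]
Note that $1/\tau$ is an integer. We take $L$ to be a multiple of $T/\tau$ with $2h\le\eta$, and put $i_0=\tau/h$.

\begin{lemma}\label{lem:overlap}
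Either $u_{i_0}\le\tau^m-t\tau^{2m}$ or $v_{i_0}\ge\beta$.
\end{lemma}
\begin{proof}
Only slots $(j,i)$ with $i\le i_0$ are considered. For these, $a_{j,i}\le2\tau\le1/2$, and so $\mu_j\le p_{j,i}\le2\mu_j$. Call a slot \emph{active} if $\xi_{j,i}\le2\mu_j$. Call it \emph{sure} if $\xi_{j,i}\le\mu_j$ and no other slot of its group is active. Every sure slot is tried, and every tried slot is active.

Let $Y$ be the larger set of slots with $\xi_{j,i}\le\mu_j/\eta$. On average $Y$ has $8\kappa\omega_j\le16$ slots of group $j$, and $8\kappa$ slots in all. Suppose that $G$ is a random function on points, whose values on each group depend only on the variables of the other groups. Then, for the test point $y$,
\begin{equation}\label{eq:palm}
\E\sum_{x\in Y}G(z_x)=8\kappa\,\E\,G(y).
\end{equation}

Let $H$ be the hypergraph on $Y$ formed by the sets of slots, in distinct groups, whose candidates form an edge. Given $Y$ and the candidates, the slots of $Y$ are active independently with probability $2\eta$. The expected number of edges of $H$ of size $i$ is at most $(8\kappa)^i\alpha\lambda^{i-t}/i!$. For $i<t$ this is $o(r)$. Write $e$ for the expected number of size $t$, so that $e\le8^t\kappa/t$.

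Suppose first that $te<64\kappa$. Let $G(y)$ count the sets of active slots in other groups whose candidates form an edge together with $y$. Then (\ref{eq:palm}) gives
\[u_{i_0}\le\frac{te(2\eta)^m}{8\kappa}+o(1)\le8(\tau/4)^m+o(1)\le\frac{\tau^m}2+o(1),\]
which is less than $\tau^m-t\tau^{2m}$. So assume that $te\ge64\kappa$.

Let $E$ be an edge of $H$ of size $t$. Call $E$ \emph{crowded} if one of its groups has more than $D$ slots in $Y$. Call $E$ \emph{tangled} if it meets an edge $E'$ of size $t$ such that some slot of $E'\setminus E$ is in the same group as a slot of $E$. Condition on the slots of $E$ lying in $Y$, and on their candidates. Then $E$ is crowded with probability at most $16t/D\le1/4$. Non-empty proper subsets of an edge have load less than 1, so by (\ref{eq:load}) it is tangled with probability at most
\[2^t\sum_{i=1}^m16t\,(8\kappa)^{i-1}\lambda^i=o(1).\]

Let $H'$ consist of the edges of size $t$ that are neither crowded nor tangled. Its expected size is at least $e/2$. The union of the edges of $H'$ through any one slot has all its slots in distinct groups. Given $Y$ and the candidates, a slot in an edge of $H'$ is sure with probability at least $\eta(1-2\eta)^D\ge\eta/2$, and these events are independent for distinct groups.

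Call an edge of $H'$ \emph{good} if each of its slots has degree less than $D$ in $H'$, and it shares at most one slot with every other edge of $H'$. Call the other edges of $H'$ \emph{bad}. One of the two kinds has expected number at least $e/4\ge16\kappa/t$.

\medskip
\noindent\textbf{Case (a): at least $16\kappa/t$ bad edges on average.}~ Condition on $Y$ and the candidates. Let $Z_x$ count the edges of $H'$ through $x$ whose other slots are all sure.

If two edges through $x$ share a further slot, then both are counted with probability at least $(\eta/2)^{2m-1}\ge D^2q^2$. If $D$ edges through $x$ are otherwise disjoint, then at least two are counted with probability at least $\binom D2q^2(1-q)^{D-2}\ge D^2q^2/8$. So the latter bound holds for any $D$ edges through $x$. When $\deg_{H'}(x)\ge D$, there are at least $\deg_{H'}(x)/(2D)$ disjoint families of $D$ such edges. Since $(Z-1)_+$ is superadditive in $Z$, we obtain
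\[\E(Z_x-1)_+\ge\deg_{H'}(x)\,Dq^2/16\]
whenever $\deg_{H'}(x)\ge D$ or two edges through $x$ share a further slot. Every bad edge contains such a slot $x$. Removing the conditioning gives $\E\sum_{x\in Y}(Z_x-1)_+\ge\kappa Dq^2/t$.

Let $Z(y)$ count the sets of tried slots in other groups whose candidates form an edge together with $y$. Let $Z^-(y)$ count those sets that consist of sure slots. Then $Z\ge Z^-$ and $Z^-(z_x)\ge Z_x$. Applying (\ref{eq:palm}) to $(Z^--1)_+$ gives
\[\E(Z(y)-1)_+\ge\frac{Dq^2}{8t}=2t\tau^{2m}.\]
On the other hand, $\E Z(y)\le\tau^m+o(1)$ by (\ref{eq:first}) and Lemma \ref{lem:fixed}(iii). Outcomes with too many tries contribute only $o(1)$ here, because $Z$ is bounded by a polynomial in $r$. Hence
\[u_{i_0}\le\E Z(y)-\E(Z(y)-1)_+\le\tau^m-t\tau^{2m}.\]

\noindent\textbf{Case (b): at least $16\kappa/t$ good edges on average.}~ A \emph{cherry} is a pair of good edges with a common slot, its \emph{centre}. Its other $2m$ slots are \emph{outer}. The number of cherries is at least $t$ times the number of good edges, minus $|Y|$, so its mean is at least $8\kappa$. Any edge of $H$ meets at most $t^2D^2$ cherries. Discard the cherries that meet a tangled edge or an edge of size less than $t$. On average only $o(r)$ are lost.

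No edge of $H$ consists entirely of outer slots of a remaining cherry. Such an edge would have size $t$ and belong to $H'$. Since $t\ge3$, it would share two slots with one of the two good edges, which is impossible.

Say that a remaining cherry \emph{succeeds} if its outer slots are sure, its centre is inactive, and no edge of $H$ through an outer slot has all its slots active. Given $Y$ and the candidates, the first two conditions hold with probability at least $q^2/2$. For them to hold while a given edge violates the third, at least $2m+1$ specified slots must be active. So the expected number of successful cherries is at least
\[4\kappa q^2-e\,t^2D^2(2\eta)^{2m+1}-o(r)\ge2\kappa q^2,\]
by the choice of $\eta$. All the outer candidates of a successful cherry are accepted, so the candidate at its centre is doubly blocked by $A_{i_0}$. Each slot is the centre of fewer than $D^2$ cherries. Thus, on average, at least $2\kappa q^2/D^2$ inactive slots of $Y$ have a doubly blocked candidate.

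Given that a slot $x=(j,i)$ is inactive, the variables $A_{i_0}$, $z_x$ and $\xi_x$ are independent, and $x$ lies in $Y$ with probability at most $\mu_j/\eta$. So the same average is at most $8\kappa v_{i_0}$. Therefore $v_{i_0}\ge\beta$.
\end{proof}

\section{The lower bound}\label{sec:bound}
\begin{proof}[Proof of Theorem \ref{th:main}]
Put
\[\beta_1=\min\{\tau^{2m},\,\beta/(3t)\},\qquad b_0=1-\beta_1^2/(4m).\]
Choose $\gamma\in(0,1]$ so that $\varepsilon=1-b_0(1+\gamma)^m$ is positive, and then choose an integer $T>2/\varepsilon$. Suppose that the theorem has counterexamples, for this $\gamma$, with $r$ arbitrarily large.

For each large multiple $L$ of $T/\tau$, take a counterexample with $r$ so large that the preceding lemmas apply and the $o(1)$ term in Lemma \ref{lem:fixed}(iv) is at most $1/L$. By Lemma \ref{lem:finish} we must have $\sum_j\mu_j=h\kappa$. The function $\sigma\mapsto u_{\lfloor\sigma/h\rfloor}$ is non-decreasing and maps $[0,T]$ into $[0,1-\delta]$. By Helly's selection theorem, these functions converge pointwise along a sequence of values of $L$ to a non-decreasing function $u$. We may assume that the same alternative of Lemma \ref{lem:overlap} holds throughout this sequence.

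Put $k(\sigma)=\int_0^\sigma(1-u)$. Lemma \ref{lem:fixed}(iv) and (\ref{eq:size}) give
\begin{equation}\label{eq:limit}
u(\sigma)\le\sigma^m,\qquad k(\sigma)\ge\sigma(1-\sigma^m),\qquad k(T)\le1+\gamma.
\end{equation}
Since $1-u\ge\delta$, we may change variable to $x=k(\sigma)$. Write $U(x)=u(\sigma)$ and
\[F(x)=\int_0^x\log\frac1{1-U(s)}\,ds.\]
By bounded convergence, $k_{\lfloor\sigma/h\rfloor}\to x$ and $F_{\lfloor\sigma/h\rfloor}\to F(x)$. So Lemma \ref{lem:entropy} gives
\begin{equation}\label{eq:key}
F(x)\ge x\,\Phi(U(x))\qquad(0<x\le k(T)).
\end{equation}
At $x_1=k(\tau)$, Lemmas \ref{lem:entropy} and \ref{lem:overlap} give
\begin{equation}\label{eq:alt}
U(x_1)\le\tau^m-t\tau^{2m}\qquad\mbox{or}\qquad F(x_1)\ge x_1\big(\Phi(U(x_1))+\beta_1\big).
\end{equation}

For $b>0$ and $bx^m<1$, define
\[\Psi_b(x)=\int_0^x\log\frac1{1-bs^m}\,ds=x\,\Phi(bx^m).\]
Note that $\Phi'\ge1/t$ on $[0,1)$, and that $\Phi'\le1$ on $[0,1/2]$.

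\smallskip
\noindent\textbf{Claim.}~ \emph{If $x_0>0$ and $F(x_0)\le\Psi_b(x_0)$, then $F(x)\le\Psi_b(x)$ and $U(x)\le bx^m$ for all $x\in[x_0,k(T)]$ with $bx^m<1$.}
\smallskip

To prove this, put $\Delta=F-\Psi_b$. By (\ref{eq:key}) we have $\Phi(U(x))-\Phi(bx^m)\le\Delta(x)/x$, and so $U(x)-bx^m\le t\Delta(x)_+/x_0$. Consequently, for almost every $x$ in the stated range,
\[\Delta'(x)=\log\frac{1-bx^m}{1-U(x)}\le\frac{t}{\delta x_0}\,\Delta(x)_+.\]
Gronwall's inequality gives $\Delta_+=0$ on this range, and the claim follows.

For any $b>1$, (\ref{eq:limit}) shows that $U(x)\le bx^m$ near zero. So the claim applies with all small $x_0$. Letting $b\to1$ gives
\[F(x)\le\Psi_1(x)\quad\mbox{and}\quad U(x)\le x^m\qquad(0<x\le x_1).\]
Either alternative in (\ref{eq:alt}) now implies that
\[U(x_1)\le x_1^m-\beta_1.\]
For the first, use $x_1^m\ge\tau^m-m\tau^{2m}$, which follows from (\ref{eq:limit}). For the second, use $F(x_1)\le x_1\Phi(x_1^m)$ and $\Phi'\le1$.

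Since $U$ is non-decreasing, $U(x)\le x^m-\beta_1/2$ throughout the interval $[x_1-\beta_1/(2m),\,x_1]$. This interval lies in $(0,x_1]$ because $x_1\ge x_1^m\ge\beta_1$. Integrating gives
\[F(x_1)\le\Psi_1(x_1)-\frac{\beta_1^2}{4m}=\Psi_1(x_1)-(1-b_0)\le\Psi_{b_0}(x_1).\]
Apply the claim with $b=b_0$ and $x_0=x_1$. As $k(T)\le1+\gamma$, we obtain $u(T)\le b_0(1+\gamma)^m=1-\varepsilon$. But then $k(T)\ge\varepsilon T>2$, which contradicts (\ref{eq:limit}).
\end{proof}

\noindent\textbf{Further consequences}\\
Put $c=\gamma$. Since $t\ge3$, the density allowed in Theorem \ref{th:main} exceeds $(1+c)/\binom{r-1}{t-1}$ when $r$ is large.

Given a code $\mathcal C$, let $w(E)$ be the number of codewords containing $E$. For a transverse $(t-1)$-set $U$ and any group $X_j$ missing it, $\sum_{y\in X_j}w(U\cup\{y\})$ is the number of codewords containing $U$. So the system is consistent, and its density is $|\mathcal C|/n^t$. If $\mathcal C$ has covering radius at most $r-t$, then every transversal contains a $t$-set of positive weight. This gives the first corollary.

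\begin{cor}\label{cor:codes}
For each $t\ge3$ there exist $c>0$ and $r_1$ such that, for all $r\ge r_1$ and all $n$,
\[K_n(r,r-t)\ge(1+c)\,n^t\Big/\binom{r-1}{t-1}.\]
In particular, every MPTD$_t(r,n)$ has at least this many blocks.
\end{cor}

Next let $\mathcal G$ be a $t$-uniform hypergraph with $n$ vertices, $|\mathcal G|$ edges and no $K_r^t$. Take each group to be a copy of its vertex set. Put $w(E)=0$ if the points of $E$ are copies of $t$ distinct vertices that form an edge of $\mathcal G$, and $w(E)=1$ otherwise. This system is consistent by symmetry, and its density is $1-t!\,|\mathcal G|/n^t$. A transversal as in Theorem \ref{th:main} would give a $K_r^t$ in $\mathcal G$. Letting $n\to\infty$ gives the second corollary.

\begin{cor}\label{cor:turan}
For each $t\ge3$ there exist $c>0$ and $r_1$ such that, for all $r\ge r_1$,
\[\pi(K_r^t)\le1-(1+c)\Big/\binom{r-1}{t-1}.\]
\end{cor}

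\section{Concluding remarks}
For $t=2$, both (\ref{eq:rod}) and the lower bound in (\ref{eq:dc}) are attained for every $r$, the former for suitable $n$. Corollaries \ref{cor:codes} and \ref{cor:turan} show that for each larger $t$ neither is sharp, even asymptotically in $r$. The constant obtained is small: the proof allows $c=\exp(-O(t^2))$, with an absolute implied constant. We have not computed $r_1$.

For small $r$ our argument does not establish (\ref{eq:rod}), but Lemma \ref{lem:sample}(i) gives it up to an absolute factor for all $r\ge t\ge2$. Draw points one at a time from unfilled groups, and reject any point that completes a $t$-set of positive weight. If the system comes from a code of covering radius at most $r-t$, then at least $N-r+1$ of the first $N$ points are rejected. Hence $\alpha\binom Nt\ge N-r+1$. The choice $N=r-1+\lfloor(r-1)/(t-1)\rfloor$ gives (\ref{eq:rod}) with an extra factor $1/(2\mathrm e)$.

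The true constant remains open. For $k$ mutually orthogonal partial Latin cubes, with $k$ large and $n$ as in Construction 1, the least number of filled cells in a maximal set lies between $(2+c)n^3/k^2$ and $(4+o(1))n^3/k^2$. It is natural to ask whether the upper value is correct. This is the analogue for cubes of the conjecture in \cite{DGY2}, and the analogue for designs of Tur\'an's conjecture on triple systems.

\end{document}
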